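\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\ii{\mathrm i}
\def\jacob #1#2{\genfrac{(}{)}{}{}{#1}{#2}}
\def\qbinom #1#2#3{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_{#3}}
\def\hyp #1#2#3#4{{}_2F_1\bigg[\begin{matrix}#1\\#2\end{matrix}\bigg|#3\bigg]_{#4}}
\def\qhyp #1#2#3#4{{}_2\phi_1\bigg[\begin{matrix}#1\\#2\end{matrix}\bigg|#3\bigg]_{#4}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Rodriguez-Villegas type $q$-congruences of every order]
{Rodriguez-Villegas type congruences of every order\\[5pt] for truncated $q$-hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a positive integer $N$, write
$$
\hyp{\alpha,\,\beta}{\gamma}{t}{N}=\sum_{k=0}^{N-1}\frac{(\alpha)_k(\beta)_k}{k!\,(\gamma)_k}t^k,
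\qquad
\qhyp{x,\,y}{z}{q,t}{N}=\sum_{k=0}^{N-1}\frac{(x,y;q)_k}{(q,z;q)_k}t^k,
$$
where $(\alpha)_k=\prod_{i=0}^{k-1}(\alpha+i)$, $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$ and $(x,y;q)_k=(x;q)_k(y;q)_k$.
Let $\langle\xi\rangle_n$ be the least nonnegative residue of $\xi$ modulo $n$. Z.-H. Sun \cite{S14} showed that
\begin{equation}\label{sun}
\hyp{\alpha,\,1-\alpha}{1}{1}{p}\equiv(-1)^{\langle-\alpha\rangle_p}\pmod{p^2}
\end{equation}
for odd primes $p$ and $p$-integral $\alpha$. The cases $\alpha=1/2,1/3,1/4,1/6$ had been predicted by Rodriguez-Villegas \cite{RV03} and established by Mortenson \cite{M03}.

The $q$-analogues of these four cases were proposed by Guo and Zeng \cite{GZ14}, who proved the first one. To describe the general result, let $n\geq2$ and $d\geq1$ be coprime, let $r\in\Z$, and put $a=\langle-r/d\rangle_n$ and $\rho=(ad+r)/n\in\Z$. Set
$$
S_N=\qhyp{q^r,\,q^{d-r}}{q^d}{q^d,1}{N},\qquad
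U=(-1)^{a+(n-1)\rho}q^{(ad+r)(a-\frac{n-1}2)-d\binom{a+1}2}.
$$
The theorem of Guo, Pan and Zhang \cite{GPZ} reads
\begin{equation}\label{gpz}
S_n\equiv U\pmod{\Phi_n(q)^2},
\end{equation}
with $\Phi_n(q)$ the $n$-th cyclotomic polynomial. (The sign $(-1)^{(n-1)\rho}$ is absent from the arXiv version of \cite{GPZ}. It is needed for even $n$, as the case $(n,d,r)=(2,3,2)$ shows.)

Ni and Pan \cite{NP} extended \eqref{gpz}, for both parities of $n$, to a symmetric congruence between a sequence and its $q$-binomial transform. Guo \cite{G19} added parameters, and Guo and Zudilin \cite{GZ21} and Ni \cite{Ni} obtained Dwork-type versions. All of these are of second order in each cyclotomic polynomial. At the third order, new quantities enter. Z.-W. Sun \cite{S11} and Z.-H. Sun \cite{S16} found Euler numbers and polynomials in \eqref{sun} modulo $p^3$, and Guo \cite{G20} gave a $q$-analogue, containing an additional sum, for $\alpha=1/2$ and half the range of summation.

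We show that the monomial $U$ is nevertheless correct to \emph{every} order, without any additional term, once $S_n$ is combined with $S_{2n},S_{3n},\ldots$ by means of explicit weights.

\begin{theorem}\label{main}
With the above notation, let $Q=q^{dn^2}$, $x=q^{\rho n^2}$ and
$$
\omega_{l,m}=(-1)^{m-1}Q^{\binom m2}\frac{(xQ^m,Q^{m+1}/x;Q)_{l-m}}{(Q,Q^m;Q)_{l-m}}.
$$
Then, for every $l\geq1$,
\begin{equation}\label{maineq}
\sum_{m=1}^{l}\omega_{l,m}\,\qhyp{q^r,\,q^{d-r}}{q^d}{q^d,1}{mn}\equiv U\pmod{\Phi_n(q)^{l+1}}.
\end{equation}
\end{theorem}

The case $l=1$ is \eqref{gpz}. As an illustration, $l=2$, $r=1$, $d=3$ and a prime $n=p\geq5$ give
$$
\frac{(1-q^{4p^2})(1-q^{5p^2})}{(1-q^{3p^2})^2}\,S_p-q^{3p^2}S_{2p}\equiv\jacob{-3}{p}q^{\frac{1-p^2}3}\pmod{\Phi_p(q)^3}.
$$
Let $E_l$ denote the left side of \eqref{maineq} minus $U$. Inverting the triangular matrix $(\omega_{l,m})$, we shall get
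\begin{equation}\label{single}
S_{mn}=U\cdot\qhyp{x,\,Q/x}{Q}{Q,1}{m}+\sum_{l=1}^mQ^{l(1-m)}\omega_{m,l}E_l.
\end{equation}
By Theorem \ref{main}, the $l$-th term of the last sum is divisible by $\Phi_n(q)^{l+1}$. Thus, modulo $\Phi_n(q)^{k+2}$, every single sum $S_{mn}$ is an explicit combination of $U$ and $S_n,\ldots,S_{kn}$.

Theorem \ref{main} is a special case of a congruence for the full $q$-Gauss sum. To state it, fix a primitive $n$-th root of unity $\zeta$, put $q=\zeta e^h$, and work with formal power series in $h$. Congruence modulo $\Phi_n(q)^k$ then means congruence modulo $h^k$. Now let $Q=q^{n^2}$. For a rational $\xi$ with denominator prime to $n$, put
$$
q^\xi=\zeta^{\langle\xi\rangle_n}e^{\xi h},\qquad Q^\xi=e^{n^2\xi h},\qquad \xi'=\frac{\xi+\langle-\xi\rangle_n}{n}.
$$
For positive integers $k$, define
$$
\Gamma_\zeta(k)=\frac{(q;q)_{k-1}}{(Q;Q)_{k'-1}}.
$$
By Lemma \ref{gamma} below, each coefficient of this series is a polynomial in $k$ on every residue class modulo $n$. These polynomials define $\Gamma_\zeta(\xi)$ for all $\xi$ as above.

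\begin{theorem}\label{gauss}
Let $\alpha,\beta,\gamma$ be rationals with denominators prime to $n$, where $\gamma\neq0,-1,-2,\ldots$. Put $a=\langle-\alpha\rangle_n$, $b=\langle-\beta\rangle_n$, $c=\langle-\gamma\rangle_n$ and $x=Q^{\alpha'}$, $y=Q^{\beta'}$, $z=Q^{\gamma'}$. Suppose that $s$ is an integer with $\max\{a,b\}<s\leq c+1$. Set
\begin{align}
\omega_{l,m}&=\Big(-\frac{xy}z\Big)^{m-1}Q^{\binom m2}\frac{(xQ^m,yQ^m;Q)_{l-m}}{(Q,zQ^{m-1};Q)_{l-m}},\label{weights}\\[5pt]
\Omega&=\Big(1-\frac z{xy}\Big)^{\varepsilon}\,
\frac{\Gamma_\zeta(\gamma)\Gamma_\zeta(\gamma-\alpha-\beta)}{\Gamma_\zeta(\gamma-\alpha)\Gamma_\zeta(\gamma-\beta)},\nonumber
\end{align}
where $\varepsilon=0$ if $a+b\leq c$ and $\varepsilon=1$ otherwise. Then, for every $l\geq1$,
\begin{equation}\label{gausseq}
\sum_{m=1}^l\omega_{l,m}\,\qhyp{q^\alpha,\,q^\beta}{q^\gamma}{q,q^{\gamma-\alpha-\beta}}{(m-1)n+s}
\equiv\frac{(Qxy/z;Q)_{l-1}}{(z;Q)_{l-1}}\,\Omega\pmod{\Phi_n(q)^{l+1}}.
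\end{equation}
\end{theorem}

When $\gamma=1$ and $s=n$, there is no condition on $a$ and $b$. The case $l=1$ is then a $q$-counterpart of the congruence modulo $p^2$ of Mao and Pan \cite[Theorem 1.1]{MP}. A $p$-adic form of Gauss' summation goes back to Koblitz and Diamond (see \cite{D81}).

Next we determine the first term that \eqref{maineq} leaves out. It shows that the exponent $l+1$ cannot be raised for any $l$.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, let $u=\rho/d$, and define
$$
\sum_{k=0}^{n-1}\psi_k(q)X^k=(qX;q)_a(qX;q)_{n-1-a},\qquad
C_l(q)=\sum_{k=1}^{n-1}\binom{1-k/n}{l+1}\frac{\psi_k(q)}{1-q^k}.
$$
Then, for every $l\geq1$,
\begin{equation}\label{next}
E_l\equiv-U\,\frac{(u)_l(1-u)_l}{n\,(l-1)!}\,C_l(q^d)\,(Q-1)^{l+1}\pmod{\Phi_n(q)^{l+2}}.
\end{equation}
If $d\nmid r$, then $E_l\not\equiv0\pmod{\Phi_n(q)^{l+2}}$ in each of the following cases:
\begin{enumerate}
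\item[(i)] $l=1$;
\item[(ii)] $n\equiv2\pmod4$;
\item[(iii)] $n$ is sufficiently large in terms of $r$, $d$ and $l$.
\end{enumerate}
\end{theorem}

In particular, for $d\nmid r$ the congruence \eqref{gpz} itself never holds modulo $\Phi_n(q)^3$. For $l\geq2$ we have not been able to exclude the finitely many $n$ left over by (iii).

Finally, we lift \eqref{sun} to all orders. Simply letting $q\to1$ in \eqref{maineq} may lose powers of $p$ when $l>p$, because of the denominators of the weights. It turns out that no relation between $l$ and $p$ is needed.

\begin{theorem}\label{padic}
Let $p$ be an odd prime, $\alpha\in\Z_p$, $a=\langle-\alpha\rangle_p$ and $u=(\alpha+a)/p$. Then, for every $l\geq1$,
\begin{equation}\label{padiceq}
\sum_{m=1}^l(-1)^{m-1}\frac{(m+u)_{l-m}(m+1-u)_{l-m}}{(l-m)!\,(m)_{l-m}}\,\hyp{\alpha,\,1-\alpha}{1}{1}{mp}\equiv(-1)^a\pmod{p^{l+1}}.
\end{equation}
\end{theorem}

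For instance, the sums $F_N=\sum_{k=0}^{N-1}\binom{2k}k^2/16^k$ satisfy
\begin{align*}
9F_p-4F_{2p}&\equiv4\jacob{-1}p\pmod{p^3},\\[5pt]
225F_p-200F_{2p}+64F_{3p}&\equiv64\jacob{-1}p\pmod{p^4}.
\end{align*}

Several ideas that we use have appeared elsewhere. Aidagulov and Alekseyev \cite{AA} reached arbitrary powers of $p$ with linear combinations of the binomial coefficients $\binom{mp}p$. Expansions at roots of unity which compare the bases $q$ and $q^{n^2}$ occur in Zudilin's work \cite{Z19,Z20}. Deforming a parameter until the series terminates is the basis of \cite{MP} and of the creative microscoping of Guo and Zudilin \cite{GZ19}. The $q$-binomial transform was brought into this subject in \cite{NP}. Here we apply that transform to normalized \emph{blocks} of $n$ consecutive terms. This converts the Gauss sum into a series converging $\Phi_n(q)$-adically to $\Omega$, and a comparison of degrees gives the rate of convergence.

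\section{Proof of Theorems \ref{main} and \ref{gauss}}

As usual, $\qbinom kjq=(q^{k-j+1};q)_j/(q;q)_j$. We shall use the $q$-binomial theorem and the $q$-Chu--Vandermonde sum \cite[(II.4), (II.7)]{GR}:
\begin{equation}\label{classical}
\sum_{j=0}^k(-1)^jq^{\binom j2}\qbinom kjqt^j=(t;q)_k,\qquad
\qhyp{q^{-N},\,y}{z}{q,\frac{zq^N}y}{N+1}=\frac{(z/y;q)_N}{(z;q)_N}.
\end{equation}

Until the end of the proof of Theorem \ref{gauss}, we have $q=\zeta e^h$ and $Q=e^{n^2h}$. Let $K=\Q(\zeta)$, and consider power series in $h$ whose coefficients are polynomials over $K$ in some indeterminates $j,u,\ldots$. Two such series are equal if they agree for infinitely many integer values of one indeterminate. Call a series \emph{regular} if, for each $i$, its coefficient of $h^i$ has total degree at most $i$. In other words, it lies in $K[[h,hj,hu,\ldots]]$. Regular series form a ring which is stable under affine substitutions, and those with nonzero constant term are invertible in it. If $g$ is regular, then so is $(g(j+1)-g(j))/h$.

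For $\xi=nj-a$ with $0\leq a<n$ and $j$ an indeterminate, we put $\xi'=j$ and $q^\xi=q^{-a}e^{njh}$.

\begin{lemma}\label{gamma}
Let $0\leq a<n$. There is an invertible regular series in $j$ whose value at each positive integer $j$ is $\Gamma_\zeta(nj-a)$. With $\Gamma_\zeta$ extended by these series, we have, for $\xi=nj-a$ and each integer $k\geq0$,
\begin{equation}\label{poch}
(q^\xi;q)_k=\frac{\Gamma_\zeta(\xi+k)}{\Gamma_\zeta(\xi)}\,(Q^{\xi'};Q)_{(\xi+k)'-\xi'}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=e^{njh}$. For integers $j\geq1$, the quotient $\Gamma_\zeta(nj+n-a)/\Gamma_\zeta(nj-a)$ equals
$$
g(j)=\frac{(q^{-a}Y;q)_n}{1-Y^n}=\frac{1}{1+Y+\cdots+Y^{n-1}}\prod_{\substack{0\leq i<n\\ i\neq a}}(1-q^{i-a}Y).
$$
This is a power series in $h$ and $hj$, and it becomes $1$ if $q$ is replaced by $\zeta$ while $Y$ is kept fixed. So the coefficient of $h^i$ in $\log g(j)$ has degree at most $i-1$ in $j$. Summation raises degrees by one, hence $\sum_{k=1}^{j-1}\log g(k)$ is a regular series in $j$ without constant term. Its exponential, multiplied by $(q;q)_{n-a-1}$, is the required series. The identity \eqref{poch} is clear for positive integers $j$, and therefore holds in general.
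\end{proof}

The second lemma is purely algebraic. For a sequence $f_0,f_1,\ldots$, put
$$
\widehat f_k=\sum_{j=0}^k(-1)^jQ^{\binom j2}\qbinom kjQf_j,
$$
and let
$$
T_j=\frac{(x,y;Q)_j}{(Q,z;Q)_j}\Big(\frac z{xy}\Big)^j,\qquad
\tau_k=\frac{(x,y;Q)_k}{(Q,Qxy/z;Q)_k}Q^k.
$$

\begin{lemma}\label{transform}
Let $Q,x,y,z$ be indeterminates and let $\omega_{l,m}$ be given by \eqref{weights}. For any sequence $f$ and any $l\geq1$,
\begin{equation}\label{trans}
\sum_{m=1}^l\omega_{l,m}\sum_{j=0}^{m-1}T_jf_j=\frac{(Qxy/z;Q)_{l-1}}{(z;Q)_{l-1}}\sum_{k=0}^{l-1}\tau_k\widehat f_k.
\end{equation}
In particular, if $x=Q^{-N}$ with an integer $N\geq0$, then
\begin{equation}\label{term}
\sum_{j=0}^NT_jf_j=\frac{(z/y;Q)_N}{(z;Q)_N}\sum_{k=0}^N\tau_k\widehat f_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma_m=\sum_{j<m}T_jf_j$ and $\widetilde\omega_{l,m}=\omega_{l,m}(z;Q)_{l-1}/(Qxy/z;Q)_{l-1}$, with $\widetilde\omega_{l,l+1}=0$. The case $l=1$ of \eqref{trans} is trivial. Substitute $f_j=(\Sigma_{j+1}-\Sigma_j)/T_j$ into $\tau_l\widehat f_l$ and compare the coefficients of $\Sigma_m$. The step from $l$ to $l+1$ then amounts to
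$$
\widetilde\omega_{l+1,m}-\widetilde\omega_{l,m}
=(-1)^{m-1}\tau_l\bigg(\frac{Q^{\binom{m-1}2}}{T_{m-1}}\qbinom l{m-1}Q+\frac{Q^{\binom m2}}{T_m}\qbinom lmQ\bigg),\qquad 1\leq m\leq l+1.
$$
Put $L=Q^l$ and $M=Q^{m-1}$, and multiply by $M(1-xL)(1-yL)/\widetilde\omega_{l+1,m}$. Term by term, the equation becomes
\begin{multline*}
M(1-xL)(1-yL)-(M-L)(1-Lxy/z)\\
=L(1-xM)(1-yM)+L(M-L)(1-zM)xy/z,
\end{multline*}
which is verified by expanding both sides.

For \eqref{term}, take $l=N+1$. Then $\omega_{l,m}=0$ for $m\leq N$, while $\omega_{l,l}=(-y/z)^NQ^{-\binom N2}$ and $(Qxy/z;Q)_N=\omega_{l,l}\,(z/y;Q)_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Keep $a,b,c,s$ fixed, and replace $\alpha',\beta',\gamma'$ by indeterminates $u,v,w$. Thus $\alpha=nu-a$, $\beta=nv-b$, $\gamma=nw-c$ and $x=Q^u$, $y=Q^v$, $z=Q^w$. By Lemma \ref{gamma}, $\Omega$ is regular in $u,v,w$. Let
$$
t_k=\frac{(q^\alpha,q^\beta;q)_k}{(q,q^\gamma;q)_k}q^{(\gamma-\alpha-\beta)k},\qquad
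f_j=\frac1{T_j}\sum_{i=s-n}^{s-1}t_{nj+i},
$$
where $t_k=0$ for $k<0$. The truncated series in \eqref{gausseq} is $\sum_{j<m}T_jf_j$.

\medskip\noindent{\it Step 1. The series $h^{-k}\widehat f_k$ is regular.} By \eqref{poch},
$$
\frac{t_{nj}}{T_j}=\frac{\Gamma_\zeta(\alpha+nj)\Gamma_\zeta(\beta+nj)\Gamma_\zeta(\gamma)}{\Gamma_\zeta(\alpha)\Gamma_\zeta(\beta)\Gamma_\zeta(1+nj)\Gamma_\zeta(\gamma+nj)}\,e^{(a+b-c)njh},
$$
which is regular in $j,u,v,w$. Moreover,
\begin{align*}
\frac{t_{nj+i}}{t_{nj}}&=\prod_{k=0}^{i-1}\frac{(1-q^{\alpha+nj+k})(1-q^{\beta+nj+k})}{(1-q^{1+nj+k})(1-q^{\gamma+nj+k})}q^{\gamma-\alpha-\beta}&&(0\leq i\leq s-1),\\[5pt]
\frac{t_{nj-i}}{t_{nj}}&=\prod_{k=1}^{i}\frac{(1-q^{1+nj-k})(1-q^{\gamma+nj-k})}{(1-q^{\alpha+nj-k})(1-q^{\beta+nj-k})}q^{\alpha+\beta-\gamma}&&(1\leq i\leq n-s).
\end{align*}
The second formula is also valid for $j=0$, where both sides vanish. All the denominators have nonzero constant terms, in the first line because $s-1\leq c\leq n-1$, and in the second because $\max\{a,b\}+n-s<n$. So $f_j$ is given by one regular series in $j,u,v,w$.

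If $\sigma$ denotes the shift $j\mapsto j+1$, then \eqref{classical} gives
$$
\widehat f_k=(1-\sigma)(1-Q\sigma)\cdots(1-Q^{k-1}\sigma)f\,\big|_{j=0}.
$$
Each operator $1-Q^i\sigma=(1-Q^i)-Q^i(\sigma-1)$ takes a regular series to $h$ times a regular series. This proves the claim.

\medskip\noindent{\it Step 2. An exact summation.} Put $\delta=u+v-w$ and use $u,v,\delta$ as the indeterminates. Since $(Q^u-1)/(n^2hu)$ is regular with constant term $1$, we have
\begin{equation}\label{tau}
\tau_k=\frac{(u)_k(v)_k}{k!\,(1+\delta)_k}\times(\text{a regular series with constant term }1).
\end{equation}
By Step 1, the series $\sum_k\tau_k\widehat f_k$ converges in $K(\delta)[u,v][[h]]$. We claim that
\begin{equation}\label{exact}
\sum_{k=0}^\infty\tau_k\widehat f_k=\Omega.
\end{equation}
It is enough to check this for $u=-N$, $N=0,1,2,\ldots$. In that case $\tau_k=0$ for $k>N$, and $\alpha=-(a+nN)$. As $s>a$, the sum $\sum_{j\leq N}T_jf_j=\sum_{k<nN+s}t_k$ contains every nonzero $t_k$. The inequalities $a,b\leq c$ give
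$$
(\gamma-\alpha)'=w+N,\qquad(\gamma-\beta)'=w-v,\qquad(\gamma-\alpha-\beta)'=w-v+N+\varepsilon.
$$
Hence, by \eqref{classical} and \eqref{poch},
\begin{equation}\label{value}
\sum_{j=0}^NT_jf_j=\frac{(q^{\gamma-\beta};q)_{a+nN}}{(q^\gamma;q)_{a+nN}}=\Omega\,\frac{(z/y;Q)_N}{(z;Q)_N}.
\end{equation}
Comparison with \eqref{term} proves \eqref{exact}.

\medskip\noindent{\it Step 3. One more power of $h$.} Let $k\geq1$. By Step 1, $\widehat f_k=c_kh^k+O(h^{k+1})$ with $c_k\in K$. Consider the coefficient of $h^k$ in \eqref{exact}, as a polynomial in $u,v$ over $K(\delta)$. On the right it has degree at most $k$. On the left, by Step 1 and \eqref{tau}, the term $\tau_i\widehat f_i$ contributes nothing if $i>k$, and a polynomial of degree at most $2i+(k-i)<2k$ if $i<k$. The term $i=k$ contributes $c_k(u)_k(v)_k/(k!\,(1+\delta)_k)$, which has degree $2k$ unless $c_k=0$. Therefore
\begin{equation}\label{gain}
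\widehat f_k\equiv0\pmod{h^{k+1}}\qquad(k\geq1).
\end{equation}

From \eqref{exact} and \eqref{gain} we obtain $\sum_{k<l}\tau_k\widehat f_k\equiv\Omega\pmod{h^{l+1}}$. By \eqref{trans}, this yields \eqref{gausseq} for indeterminate $u,v,w$. The coefficients on both sides of \eqref{gausseq} lie in $K[u,v,w,1/(w)_{l-1}]$, and $\gamma'$ is not a nonpositive integer. So we may put $(u,v,w)=(\alpha',\beta',\gamma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the preceding proof, take
\begin{equation}\label{special}
v=1-u,\qquad w=1,\qquad b=n-1-a,\qquad c=n-1,\qquad s=n.
\end{equation}
Then $\beta=1-\alpha$, $\gamma=1$, $\delta=0$ and $xy=z=Q$. The weights \eqref{weights} take the form given in Theorem \ref{main}, and the right side of \eqref{gausseq} is $\Omega$. Since $(q^{-k};q)_k/(q;q)_k=(-1)^kq^{-\binom{k+1}2}$, the identity \eqref{value} shows that, at $u=-N$,
$$
\Omega=(-1)^{a+nN+N}q^{-\binom{a+nN+1}2}Q^{\binom{N+1}2}=(-1)^aq^{-\binom{a+1}2}e^{-nN(a-\frac{n-1}2)h}.
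$$
Here we used $\zeta^{nN(nN+1)/2}=(-1)^{(n-1)N}$. Consequently, for all $u$,
\begin{equation}\label{reflect}
\Omega=(-1)^aq^{-\binom{a+1}2}e^{nu(a-\frac{n-1}2)h}.
\end{equation}
Now take $\alpha=r/d$, so that $u=\rho/d$, and replace $(\zeta,h)$ by $(\zeta^d,dh)$. Then $q$, $q^\alpha$, $Q$, $x$ become $q^d$, $q^r$, $q^{dn^2}$, $q^{\rho n^2}$, respectively. The last factor of \eqref{reflect} becomes
$$
e^{\rho(na-\binom n2)h}=(-1)^{(n-1)\rho}q^{(ad+r)(a-\frac{n-1}2)}.
$$
Thus $\Omega$ becomes $U$, and \eqref{gausseq} becomes \eqref{maineq}.
\end{proof}

To derive \eqref{single}, regard $x$ as an indeterminate and write
$$
\omega_{l,m}=(-1)^{m-1}Q^{\binom m2}\qbinom{l-1}{m-1}Q\frac{V_l}{V_m},\qquad V_m=\frac{(x,Q/x;Q)_m}{(Q;Q)_{m-1}^2}.
$$
By the $q$-binomial theorem,
$$
\sum_{l=k}^mQ^{l(1-m)}\omega_{m,l}\,\omega_{l,k}=Q^{k(k-m)}\qbinom{m-1}{k-1}Q\frac{V_m}{V_k}\,(Q^{1-m+k};Q)_{m-k},
$$
which is $1$ for $k=m$ and $0$ for $k<m$. Hence $S_{mn}=\sum_lQ^{l(1-m)}\omega_{m,l}(U+E_l)$. Also, \eqref{trans} with $f_j=1$ reads $\sum_m\omega_{l,m}\sum_{j<m}T_j=1$, so that $\sum_lQ^{l(1-m)}\omega_{m,l}=\sum_{j<m}T_j$. This gives \eqref{single}.

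\section{Proof of Theorem \ref{sharp}}

We work in base $q=\zeta e^h$ under the specialization \eqref{special}, with $u$ an indeterminate, and we abbreviate $\psi_k=\psi_k(\zeta)$ and $C_l=C_l(\zeta)$. The identity \eqref{exact} survives this specialization, because its only denominators are the $(1+\delta)_k$. By \eqref{tau}, \eqref{exact} and \eqref{gain},
$$
\sum_{k=0}^{l-1}\tau_k\widehat f_k-\Omega\equiv-\frac{(u)_l(1-u)_l}{l!^2}\,\widehat f_l\pmod{h^{l+2}}.
$$
Put $\Omega_0=(-1)^aq^{-\binom{a+1}2}$, so that $\Omega\equiv\Omega_0\pmod h$. After the change from $q$ to $q^d$ made above, \eqref{next} will follow from
\begin{equation}\label{lead}
\widehat f_l\equiv\Omega_0\,\frac{l\cdot l!}n\,C_l\,(Q-1)^{l+1}\pmod{h^{l+2}}.
\end{equation}

By Step 1 of Section 2, the coefficient of $h^{l+1}$ in $\widehat f_l$ has the form $\lambda_0+\lambda_1u$. Look at the coefficient of $h^{l+1}$ in \eqref{exact}. The right side and the terms with $k<l$ contribute polynomials in $u$ of degree at most $2l$, and the terms with $k>l$ contribute nothing. The term $k=l$ gives $(\lambda_0+\lambda_1u)(u)_l(1-u)_l/l!^2$. Hence $\lambda_1=0$, and it suffices to prove \eqref{lead} for $u=0$.

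Consider the rational function
\begin{equation}\label{partial}
R(X)=\frac{(qX;q)_a}{(q^{-a}X;q)_{a+1}}=\sum_{i=0}^a\frac{A_i(q)}{1-q^{-i}X},\qquad
A_i(q)=(-1)^{a-i}q^{\binom{a-i+1}2}\qbinom aiq\qbinom{a+i}iq.
\end{equation}
We have $\sum_iA_i(q)=R(0)=1$. At $q=\zeta$, the product $(1-X^n)R(X)$ equals
$$
\Psi_a(X)=(\zeta X;\zeta)_a(\zeta X;\zeta)_{n-1-a}=\sum_{k=0}^{n-1}\psi_kX^k,
$$
and so $\psi_k=\sum_iA_i(\zeta)\zeta^{-ik}$.

For $k>a$ and $j\geq1$, both $t_k$ and $T_j$ contain the factor $1-e^{nuh}$. Removing it and putting $u=0$, we are left with $\Omega_0R(q^k)$ and $n/(1-Q^j)$, respectively. Therefore, at $u=0$,
\begin{equation}\label{fzero}
f_j=\Omega_0\,\frac{1-X^n}n\sum_{i=0}^{n-1}R(q^iX),\qquad X=e^{njh}.
\end{equation}
The right side is holomorphic at $(h,X)=(0,1)$, since the only denominator vanishing there is $1-X$, which cancels. So \eqref{fzero} is an identity of regular series in $j$.

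The coefficient of $X^k$ in $\frac1n\sum_iR(q^iX)$ is $\big(\sum_{i=0}^aA_i(q)q^{-ik}\big)\big(\frac1n\sum_{i=0}^{n-1}q^{ik}\big)$. Modulo $h^2$, this is $-hk\psi_{\langle k\rangle_n}/(1-\zeta^k)$ if $n\nmid k$, and $1-hk\kappa$ if $n\mid k$, where $\kappa=\sum_iiA_i(\zeta)-(n-1)/2$. Thus
$$
\frac{f_j}{\Omega_0}=1-h(1-X^n)X\frac{d}{dX}\frac{G(X)}{1-X^n}+O(h^2),\qquad G(X)=\kappa+\sum_{k=1}^{n-1}\frac{\psi_kX^k}{1-\zeta^k},
$$
where the expansion in $h$ is taken with $X$ fixed. In terms of $W=X^{-n}=Q^{-j}$, the coefficient of $h$ is
$$
n(W-1)\frac d{dW}\frac{W\,G(W^{-1/n})}{W-1}.
$$
It has no pole at $W=1$. For $i\geq1$, the coefficient of $(W-1)^{i+1}$ in $WG(W^{-1/n})$ is $C_i$. It follows that
$$
\frac{f_j}{\Omega_0}=1+nh\sum_{i\geq1}iC_i\,(Q^{-j}-1)^i+h^2\times(\text{a regular series}).
$$
The $l$-th transform of the sequence $Q^{-ij}$ is $(Q^{-i};Q)_l$. Hence that of $(Q^{-j}-1)^i$ is $0$ for $i<l$, and is $l!\,(Q-1)^l+O(h^{l+1})$ for $i=l$. For $i>l$ it is trivially $O(h^{l+1})$. The last term contributes $O(h^{l+2})$, as in Step 1. Since $nh\equiv(Q-1)/n\pmod{h^2}$, we obtain \eqref{lead}, and with it \eqref{next}.

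Suppose now that $d\nmid r$. Then $u\notin\Z$, so $(u)_l(1-u)_l\neq0$. It remains to show that $C_l\neq0$. By Galois conjugation, we may do this for any one primitive $n$-th root $\zeta$. As $\Psi_a=\Psi_{n-1-a}$, we may also assume that $a\leq(n-1)/2$.

\medskip\noindent{\it Case} (i). Put
$$
D_a=-nC_1=\frac1{2n}\sum_{k=1}^{n-1}\frac{k(n-k)\psi_k}{1-\zeta^k}.
$$
For $a=0$ all $\psi_k$ equal $1$, and pairing $k$ with $n-k$ gives $D_0=(n^2-1)/24$. For $a\geq1$, let $P(X)=(X;\zeta)_a(X;\zeta)_{n-a}=\sum_{k=0}^nP_kX^k$. After removing the common factor $(\zeta X;\zeta)_{a-1}(\zeta X;\zeta)_{n-1-a}$, one checks that
$$
\Psi_a(X)-\Psi_{a-1}(X)=\frac{1+\zeta^a}{1-\zeta^a}\big(P(X)-P(\zeta X)\big).
$$
Since $P'(1)=0$ and $(\zeta;\zeta)_{n-1}=n$, we have
$$
\sum_{k=0}^nk(n-k)P_k=-P''(1)=-2(\zeta;\zeta)_{a-1}(\zeta;\zeta)_{n-1-a}=-\frac{2n(-1)^a\zeta^{\binom{a+1}2}}{1-\zeta^a}.
$$
This evaluates $D_a-D_{a-1}$, and we get
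\begin{equation}\label{Da}
D_a=\frac{n^2-1}{24}-\sum_{j=1}^a(-1)^j\zeta^{\binom{j+1}2}\frac{1+\zeta^j}{(1-\zeta^j)^2}.
\end{equation}

Let $n$ be even, and let $\nu$ be a valuation of $K$ with $\nu(2)=1$. The first term of \eqref{Da} has valuation $-3$. The others have valuation at least $-1$, because $\zeta^j\neq\pm1$ implies $\nu(1-\zeta^j)\leq1/2$. So $D_a\neq0$.

Let $n$ be odd, and choose $\zeta=e^{4\pi\ii/n}$. Then
$$
2\operatorname{Re}D_a=\frac{n^2-1}{12}+\sum_{j=1}^a(-1)^j\frac{\cos(2\pi j^2/n)\cos(2\pi j/n)}{\sin^2(2\pi j/n)}.
$$
Put $\eta=\sin(\pi/2n)$. For $j=(n-1)/2$ we have $|\cos(2\pi j^2/n)|=\eta$, $|\cos(2\pi j/n)|<1$ and $\sin^2(2\pi j/n)=4\eta^2(1-\eta^2)$. We bound all other cosines by $1$ and use the classical sum $\sum_{j=1}^{(n-1)/2}\sin^{-2}(2\pi j/n)=(n^2-1)/6$. This gives the strict inequality
$$
2\operatorname{Re}D_a>\frac1{4\eta^2(1+\eta)}-\frac{n^2-1}{12}.
$$
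The right side is $0$ for $n=3$ and $n=5$, where $\eta=1/2$ and $\eta=(\sqrt5-1)/4$. It is positive for $n\geq7$, since then
$$
4\eta^2(1+\eta)(n^2-1)<\pi^2\Big(1+\frac\pi{2n}\Big)\Big(1-\frac1{n^2}\Big)<12.
$$
Hence $D_a\neq0$.

\medskip\noindent{\it Case} (ii). We have
$$
(-n)^{l+1}(l+1)!\,C_l=\sum_{k=1}^{n-1}\frac{\psi_k}{1-\zeta^k}\prod_{i=-1}^{l-1}(k+in).
$$
If $k\neq n/2$, then the order of $\zeta^k$ is not a power of $2$, so the $k$-th term has $\nu\geq0$. If $k=n/2$, then the product is odd, $1-\zeta^k=2$, and $\psi_k=\sum_i(-1)^iA_i(\zeta)\equiv1\pmod{2\Z[\zeta]}$ by \eqref{partial}. That term has $\nu=-1$, and so $C_l\neq0$.

\medskip\noindent{\it Case} (iii). Fix $r,d,l$, let $n\to\infty$, and take $\zeta=e^{2\pi\ii/n}$. Since $\langle-r/d\rangle_n=nu-r/d$ with $u\in\frac1d\Z\setminus\Z$, we have $n/d-O(1)\leq a\leq(n-1)/2$. For $0<\xi<1$, the beta integral and the reflection formula give
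$$
\binom{1-\xi}{l+1}=(-1)^l\,\frac{\sin\pi\xi}\pi\int_{-\infty}^\infty\frac{e^{(l+\xi)t}}{(1+e^t)^{l+2}}\,dt,
$$
and the integral equals $1/(l(l+1))$ at $\xi=0$. Also $\sin(\pi k/n)/(1-\zeta^k)=\frac\ii2e^{-\pi\ii k/n}$. Summing over $k$ and using $\psi_0=1$, we find
\begin{equation}\label{integral}
C_l=\frac{(-1)^l\,\ii}{2\pi}\bigg(\int_{-\infty}^\infty\frac{e^{lt}}{(1+e^t)^{l+1}}\,g_n(t)\,dt-\frac1{l(l+1)}\bigg),
\end{equation}
where $g_n(t)$ is the value of $R(e^{(t-\pi\ii)/n})$ at $q=\zeta$. With $\theta_j=(2j-1)\pi/n$,
$$
g_n(t)=\frac{e^{\ii\Theta(t)}}{1-e^{t/n-\ii\theta_{a+1}}},\qquad\Theta(t)=2\sum_{j=1}^a\arg\big(1-e^{t/n+\ii\theta_j}\big).
$$
The angle $\theta_{a+1}\leq\pi$ stays away from $0$. So the $g_n$ are uniformly bounded, and the denominator varies by $O(1/n)$ on each bounded interval. Furthermore,
$$
-\Theta'(t)=\sum_{j=1}^a\frac{\sin\theta_j}{n(\cosh(t/n)-\cos\theta_j)}.
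$$
All the terms are positive and decrease with $|t|$. The $j$-th term tends to $2(2j-1)\pi/(t^2+(2j-1)^2\pi^2)$, and these limits have a divergent sum. Hence $|\Theta'|\to\infty$ uniformly on bounded intervals. On an interval where $\Theta'$ is monotone, integration by parts gives $|\int e^{\ii\Theta}\,dt|\leq3/\min|\Theta'|$. Therefore $\int_Ig_n\,dt\to0$ for every bounded interval $I$. Approximating the integrable weight in \eqref{integral} by step functions, we see that the integral there tends to $0$. Thus
$$
\lim_{n\to\infty}C_l=\frac{(-1)^{l+1}\,\ii}{2\pi l(l+1)}\neq0,
$$
which finishes the proof.\qed

\section{Proof of Theorem \ref{padic}}

Fix $a$ and let $u$ vary in $\Z_p$, with $\alpha=pu-a$. In this section we write
$$
t_k=\frac{(\alpha)_k(1-\alpha)_k}{k!^2},\qquad T_j=\frac{(u)_j(1-u)_j}{j!^2}\in\Z_p,\qquad f_j=\frac1{T_j}\sum_{i=0}^{p-1}t_{pj+i}.
$$
Let $P(X)=(X-a)_p/X\in\Z[X]$, and put
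$$
H(X,Y)=\frac{P(X+Y)P(Y-p-X)}{(1+X)_{p-1}^2},\qquad
B(X,Y)=\sum_{i=0}^{p-1}\frac{(X+Y-a)_i(X-Y+a+1)_i}{(1+X)_i^2}.
$$
Both belong to $\Z_p[[X]][Y]$. Grouping the factors of $t_{pj}$ in blocks of length $p$, we get
\begin{equation}\label{blocks}
f_j=B(pj,pu)\prod_{k=0}^{j-1}H(pk,pu).
\end{equation}
This is a polynomial in $u$, and it defines $f_j$ also when $T_j=0$. Let $\Delta$ be the forward difference in $j$, and let $\widehat f_k=(-\Delta)^kf\,|_{j=0}$. Letting $Q\to1$ in \eqref{trans} with $x=Q^u$, $y=Q^{1-u}$, $z=Q$, we see that the left side of \eqref{padiceq} is $\sum_{k<l}T_k\widehat f_k$. We claim that
\begin{equation}\label{pgain}
T_k\widehat f_k\equiv0\pmod{p^{k+1}}\qquad(k\geq1).
\end{equation}

Let $\mathcal B$ be the set of sequences $(g_j)_{j\geq0}$ in $\Z_p$ such that all values of $\Delta^kg$ are divisible by $p^k$, for every $k$. By the Leibniz rule, $\mathcal B$ is a ring. It contains the sequence $g(pj)$ for each $g\in\Z_p[[X]]$.

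Since $P(X)\equiv X^{p-1}-1\pmod p$ and the latter polynomial is even, $\partial H/\partial Y$ vanishes modulo $p$ at $Y=0$. Also $H(X,0)$ is a unit of $\Z_p[[X]]$. Therefore $H(X,pu)/H(X,0)\in1+p^2\Z_p[[X]]$. So the sequence
$$
\mu_j=\prod_{k=0}^{j-1}\frac{H(pk,pu)}{H(pk,0)}
$$
satisfies $\mu_0=1$ and $\Delta\mu=p^2g\mu$ with $g\in\mathcal B$. By induction, $\Delta^k\mu\equiv0\pmod{p^{k+1}}$ for $k\geq1$, and hence $\mu\in1+p\mathcal B$.

Let $R(X)=(X+1)_a/(X-a)_{a+1}$. Letting $u\to0$ in $t_{pj}/T_j$ gives
$$
\prod_{k=0}^{j-1}H(pk,0)=(-1)^aXR(X)\big|_{X=pj},
$$
where $XR(X)\in\Z_p[[X]]$. Also $B(X,0)=\sum_{i<p}R(X+i)/R(X)$. Now $R$ has simple poles at $0,1,\ldots,a$, with $p$-integral residues of sum $1$. It follows that, in $\Z_p[[X]]$,
$$
XR(X)B(X,pu)\equiv X\sum_{i=0}^{p-1}R(X+i)\equiv X\sum_{i=0}^{p-1}\frac1{X+i}\equiv\frac1{1-X^{p-1}}\pmod p.
$$
Combining these facts with \eqref{blocks}, we obtain
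$$
f_j=(-1)^a\sum_{i\geq0}(pj)^{(p-1)i}+p\,\widetilde g_j\qquad\text{with }\widetilde g\in\mathcal B.
$$
The $k$-th difference of $(pj)^i$ vanishes if $i<k$, and it is always divisible by $p^ik!$. Hence $\widehat f_k\equiv0\pmod{p^{k+1}}$ for all $k\geq1$, except that for $k=p-1$ we only get the modulus $p^k$. In that case $p\mid T_{p-1}$, because $p\mid(u)_{p-1}$ unless $u\equiv1\pmod p$, and then $p\mid1-u$. This proves \eqref{pgain}.

By \eqref{pgain}, the series $\sum_{k\geq0}T_k\widehat f_k$ converges uniformly to a continuous function of $u\in\Z_p$. At $u=-N$, with $N\geq0$ an integer, it stops at $k=N$. By the limiting case of \eqref{term} and the Chu--Vandermonde sum, its value there is
$$
(-1)^N\,\hyp{-a-pN,\,1+a+pN}{1}{1}{p(N+1)}=(-1)^{N+a+pN}=(-1)^a.
$$
The nonpositive integers are dense in $\Z_p$, so the series equals $(-1)^a$ for every $u$. Dropping the terms with $k\geq l$ and using \eqref{pgain} once more, we arrive at \eqref{padiceq}.\qed

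\end{document}
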